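\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,{\rm d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Weights improving the $L^p$-Poincar\'e inequalities]
{A complete description of the weights improving the sharp
$L^p$-Poincar\'e inequalities on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the measures that can be added as remainder terms to the sharp
$L^p$-Poincar\'e inequality of order $m$ on $\hn$, for all $N\ge2$, $m\ge1$ and
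$1<p<\infty$. Besides the classical local trace inequality there is a single
condition, and it depends neither on $p$ nor on $m$. For a bounded weight $W$ it
says that $-\Delta v=(N-1)(v^2+\tau W)$ has a nonnegative solution for some
$\tau>0$. The same equation governs sharp constants: for every weight vanishing at
infinity, radial or not, the best constant at infinity is an explicit multiple of
the extremal parameter $\tau$ at infinity. As applications we describe all weighted
remainders in the sharp Hardy-Maz'ya inequalities on the half-space, prove a
non-radial Kneser criterion, and show that a normal covering of a closed hyperbolic
manifold carries a nonzero weight whose lift is a remainder term if and only if the
deck group has at least quintic growth.
\end{abstract}

\maketitle

\section{Introduction}

Consider the hyperbolic space $\hn$, $N\ge2$, with gradient $\nabla$, Laplacian
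$\Delta$ and volume ${\rm d}V$. We put $n:=N-1$ and write $r$ for the distance from
a pole $x_0$. Let $\nabla^m$ stand for $\Delta^{m/2}$ if $m$ is even and for
$\nabla\Delta^{(m-1)/2}$ if $m$ is odd. For $1<p<\infty$, $p'=p/(p-1)$ and
$u\in C_c^\infty(\hn)$ one has the Poincar\'e inequality
\begin{equation}\label{poinc}
E_{m,p}(u):=\int_{\hn}|\nabla^mu|^p\dd V-\Lambda_{m,p}\int_{\hn}|u|^p\dd V\ge0,
\qquad
\Lambda_{m,p}:=\Big(\frac np\Big)^{p\lceil m/2\rceil}
\Big(\frac n{p'}\Big)^{p\lfloor m/2\rfloor}.
\end{equation}
Ng\^o and Nguyen \cite{NN} showed that $\Lambda_{m,p}$ is sharp and never attained,
and they asked for remainder terms.

Many particular remainders are known. The model is
\[
E_{1,2}(u)\ge\frac14\int_{\hn}\frac{u^2}{r^2}\dd V\qquad(N\ge3),
\]
see \cite{AK,BGG}. Other radial weights for $p=2$ are found in
\cite{BGGP,FR,FLLM} when $m=1$, and in \cite{BG,BGG} when $m\ge2$. For $m=1$ and
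general $p$, an exponentially decaying weight comes from \cite{BMR}. Berchio,
D'Ambrosio, Ganguly and Grillo \cite{BDGG} obtained the weight $r^{-p}$ for $p\ge2$
and $N\ge1+p(p-1)$, and also a bounded non-radial weight which does not vanish at
infinity. They observed that these weights are not comparable with one another.
For remainders of Sobolev type see \cite{DGLL,Ng}. The weighted results are all
instances of the following question.

\medskip
\noindent{\it Problem.} For which measures $\mu\ge0$ is there $c>0$ such that
\begin{equation}\label{problem}
E_{m,p}(u)\ge c\int_{\hn}|u|^p\dd\mu\qquad\text{for all }u\in C_c^\infty(\hn),
\end{equation}
and how large can $c$ be?
\medskip

For $m=1$, Das and Pinchover \cite{DP} characterize the Hardy weights of a general
nonnegative $p$-Schr\"odinger functional in the manner of Maz'ya. Their criterion
uses a capacity defined by the functional itself, so applying it here requires lower
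bounds for $E_{1,p}$ relative to all compact sets. For $m=1$ and $p=2$ one may also
apply the testing conditions of linear potential theory \cite{KV,KS} to the Green
kernel of $-\Delta-n^2/4$. Neither approach gives sharp constants. To our knowledge,
no explicit criterion was available for $p\ne2$ or for $m\ge2$.

\medskip

We answer the first part of the Problem for all $N$, $m$ and $p$. For the second
part, we determine the best $c$ up to a factor independent of $\mu$, and we determine
it exactly at infinity. Both answers are expressed through the equation
\begin{equation}\label{semi}
-\Delta v=n\,(v^2+\tau W),\qquad v\ge0\quad\text{in }\hn .
\end{equation}
This equation contains the ordinary, unshifted Laplacian, and it involves neither $p$
nor $m$. A bounded weight $W$ satisfies \eqref{problem} exactly when \eqref{semi} is
solvable for some $\tau>0$. An equivalent condition is
\begin{equation}\label{KVintro}
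\G\big((\G W)^2\big)\le C\,\G W<\infty,\qquad\text{where }\G:=n(-\Delta)^{-1}.
\end{equation}
If $W$ vanishes at infinity, its best constant at infinity in \eqref{problem} is an
explicit multiple of its extremal parameter at infinity in \eqref{semi}. No symmetry
or regularity of $W$ is required.

The equivalence between \eqref{KVintro} and the solvability of equations like
\eqref{semi} is due to Kalton and Verbitsky \cite{KV} and to Brezis and Cabr\'e
\cite{BC}. Conditions of the same shape characterize Euclidean trace inequalities
\cite{MV}, and related ones characterize Hardy inequalities on trees \cite{ARS}.
Those results guided us, although there the kernel and the power change with $m$ and
$p$. What is new here is the link between \eqref{semi} and \eqref{problem}, together
with its exactness.

The link comes from the fact that the $p$-th power of the formal extremal of
\eqref{poinc} is the same harmonic function for all $m$ and $p$. In one direction, we
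replace a solution of \eqref{semi} by a uniformly small one and use it as a
multiplier in a ground state representation. In the other, we stop the iteration for
an unsolvable equation at a small height, and we integrate the resulting subsolution
along the geodesics issuing from a point at infinity. This gives one family of test
functions which is asymptotically optimal for all $m$ and $p$.

\medskip

Section \ref{results} contains the notation and the main statements, Theorems
\ref{char}, \ref{small} and \ref{infty}. Section \ref{half} treats the Euclidean
half-space. Equation \eqref{semi} is studied in Section \ref{semisec}. The sharp
lower and upper bounds are proved in Sections \ref{lower} and \ref{upper}, the
characterization of measures in Section \ref{charsec}, and the corollaries in
Section \ref{corsec}.

\section{Preliminaries and results}\label{results}

Throughout, $N\ge2$, $m\ge1$, $1<p<\infty$, and functions are real valued. The letter
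$C$ denotes constants depending only on $N,m,p$; further dependence is shown by
subscripts. A \emph{weight} is a nonnegative, locally bounded, measurable function.
Singular densities are treated as measures.

In the half-space model $\{(x,y)\in\mathbb R^n\times\mathbb R^+\}$ we set $y=e^{-t}$
and use the orthonormal frame $X=(X_0,\dots,X_n)$ given by $X_0=\partial_t$ and
$X_i=e^{-t}\partial_{x_i}$. Then
\[
\Delta=\sum_{i=0}^nX_i^2+nX_0,\qquad{\rm d}V=e^{nt}\dd\lambda,\qquad
{\rm d}\lambda:={\rm d}x\dd t,
\]
and each $X_i$ is skew-symmetric with respect to $\lambda$. Integrals without a
domain are over $\hn$. We write $e_0=(1,0,\dots,0)$ and
\[
A:=\frac{n^2}{pp'},\qquad a_p:=\frac{p'-p}{n},\qquad
D_m:=\frac{E_{m,p}}{\Lambda_{m,p}},\qquad
K_m:=\frac{2}{p'n^2}\Big(\Big\lceil\frac m2\Big\rceil p^2
+\Big\lfloor\frac m2\Big\rfloor p'^{\,2}\Big).
\]
For scalars or vectors $a,b$ let
\[
Q(b,a):=|b|^p-|a|^p-p|a|^{p-2}a\cdot(b-a).
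\]
This function is continuous and $p$-homogeneous, and it is positive for $a\neq b$.
We begin with two ground state representations. The first is of a well-known type,
see e.g.\ \cite{PTT}.

\begin{lem}\label{gs}
Let $u\in C_c^\infty(\hn)$. Define $z,\tilde z,\rho$ by $u=e^{-nt/p}z$,
$-\Delta u/A=e^{-nt/p}\tilde z$ and $\rho=|z|^p$. Then
$|u|^p\dd V=\rho\dd\lambda$ and
\begin{align}
D_1(u)&=\int Q\Big(ze_0-\frac pnXz,\;ze_0\Big)\dd\lambda,\label{D1}\\
D_2(u)&=\int\Big(Q(\tilde z,z)+\frac p{n^2}\frac{|X\rho|^2}{\rho}\Big)\dd\lambda,
\label{D2}
\end{align}
where the quotient is zero on $\{\rho=0\}$. Moreover, for every
$\varphi\in C^1(\hn)$,
\begin{equation}\label{cross}
p\int\varphi|z|^{p-2}z(\tilde z-z)\dd\lambda
=\int\Big(a_p\varphi X_0\rho+\frac1AX\varphi\cdot X\rho
+\frac p{n^2}\varphi\frac{|X\rho|^2}\rho\Big)\dd\lambda .
\end{equation}
\end{lem}

\begin{proof}
Differentiation gives
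\begin{equation}\label{conj}
-\frac pnXu=e^{-nt/p}\Big(ze_0-\frac pnXz\Big),\qquad
\tilde z=z+a_pX_0z-\frac1A\sum_{i=0}^nX_i^2z .
\end{equation}
Since $\int X_0\rho\dd\lambda=0$, the first formula implies \eqref{D1}. The second
gives \eqref{cross} after an integration by parts, because
$|X\rho|^2/\rho=p^2|z|^{p-2}|Xz|^2$ where $z\neq0$. To justify this step for $p<2$,
replace $|z|^{p-2}z$ by $(z^2+\varepsilon)^{(p-2)/2}z$, whose derivative in $z$ lies
between $0$ and $|z|^{p-2}$, and recall that $Xz=0$ a.e.\ on $\{z=0\}$. Fatou's lemma
with $\varphi=1$ shows that $|X\rho|^2/\rho$ is integrable, and then dominated
convergence applies. Finally, \eqref{D2} follows from \eqref{cross} with $\varphi=1$.
\end{proof}

We turn to equation \eqref{semi}. Solutions and supersolutions are nonnegative
$L^2_{\rm loc}$ functions satisfying it, with $=$ or $\ge$, in the sense of
distributions. By the Riesz decomposition, a supersolution satisfies
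\begin{equation}\label{integral}
v\ge\G(v^2+\tau W)\quad\text{a.e.}
\end{equation}
Conversely, suppose that an a.e.\ finite $v\ge0$ satisfies \eqref{integral}. Then the
iterates of the right hand side, started at $0$, increase to the minimal solution of
\eqref{semi}, which lies below $v$. We set
\[
\tau(W):=\sup\{\tau\ge0:\ \eqref{semi}\text{ has a solution}\},\qquad
[W]:=\sup_{\hn}\frac{\G\big((\G W)^2\big)}{\G W},
\]
with $[0]=0$, and $[W]=\infty$ if $\G W\equiv\infty$. The next result is known; see
\cite{GV} for manifolds. We include a proof, since we need one of its intermediate
steps.

\begin{prop}[\cite{BC,KV}]\label{KVprop}
Every weight satisfies $\dfrac1{4[W]}\le\tau(W)\le\dfrac1{[W]}$.
\end{prop}

For a Radon measure $\mu\ge0$, let $c_{m,p}(\mu)\in[0,\infty]$ be the best constant
in \eqref{problem}. We call $\mu$ \emph{admissible} if $c_{m,p}(\mu)>0$, and we
identify a weight $W$ with the measure $W\dd V$. Two objects describe $\mu$ at large
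and at small scales. One is the weight
\[
\mu_*(q):=\mu(B(q,1)),\qquad q\in\hn .
\]
The other is the least constant $T_{m,p}(\mu)$ in the trace inequality
\[
\int|u|^p\dd\mu\le T_{m,p}(\mu)\,\|u\|^p_{W^{m,p}(\hn)},\qquad u\in C_c^\infty(\hn),
\]
where the norm contains all covariant derivatives of order at most $m$. By a partition
of unity, this is a Euclidean condition imposed uniformly on unit balls, and explicit
criteria for it are classical \cite[Chapter 7]{AH}, \cite{KS,MV}. For example, it
holds for bounded densities, and if $mp>N$ it just says that $\mu_*$ is bounded.

\begin{thm}\label{char}
Let $N\ge2$, $m\ge1$ and $1<p<\infty$. For a Radon measure $\mu\ge0$ on $\hn$ the
following are equivalent:
\begin{itemize}
\item[(a)] $\mu$ is admissible;
\item[(b)] $T_{m,p}(\mu)<\infty$, and $-\Delta v=n(v^2+\tau\mu_*)$ has a nonnegative
solution for some $\tau>0$;
\item[(c)] $T_{m,p}(\mu)<\infty$ and $[\mu_*]<\infty$.
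\end{itemize}
More precisely,
\begin{equation}\label{twosided}
C^{-1}\big(T_{m,p}(\mu)+[\mu_*]\big)\le\frac1{c_{m,p}(\mu)}
\le C\big(T_{m,p}(\mu)+[\mu_*]\big).
\end{equation}
\end{thm}

For weights of small amplitude the correspondence is asymptotically exact, uniformly
in the weight. Set
\[
\kappa_{m,p}:=\Lambda_{m,p}K_m .
\]
In particular $\kappa_{1,2}=1$, $\kappa_{1,p}=\frac2{p'}(n/p)^{p-2}$ and
$\kappa_{m,2}=m(n/2)^{2m-2}$.

\begin{thm}\label{small}
For every $\varepsilon>0$ there is $\omega=\omega(\varepsilon,N,m,p)>0$ such that,
for every weight $W\le\omega$:
\begin{itemize}
\item[(i)] if $\tau(W)\ge1$, then $c_{m,p}(W)\ge(1-\varepsilon)\kappa_{m,p}$;
\item[(ii)] if $\tau(W)<1$, then $c_{m,p}(W)\le(1+\varepsilon)\kappa_{m,p}$.
\end{itemize}
In particular, a bounded weight $W$ is admissible if and only if $\tau(W)>0$.
\end{thm}

The last assertion follows by applying (i) and (ii) to $sW$ with $s\to0$, since
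$\tau$ and $c_{m,p}$ are homogeneous of degree $-1$.

Let $c^\infty_{m,p}(W)$ be the limit, as $R\to\infty$, of the best constant in
\eqref{problem} for functions supported in $\{r>R\}$. Let
$\tau_\infty(W):=\lim_{R\to\infty}\tau(W\mathbf 1_{\{r>R\}})$. Both limits are
monotone.

\begin{thm}\label{infty}
For every weight $W$ tending to zero at infinity,
\[
c^\infty_{m,p}(W)=\kappa_{m,p}\,\tau_\infty(W)\qquad\text{in }[0,\infty].
\]
In particular $c^\infty_{m,p}(W)=\kappa_{m,p}\,c^\infty_{1,2}(W)$.
\end{thm}

\begin{rem}\label{examples}
Let $d$ be the distance from a totally geodesic subspace of dimension
$j\in\{0,\dots,n\}$, and let $s=4+\log\cosh d$. Then $|\nabla s|\le1$ and
\[
\Delta s=\cosh^{-2}d+j\tanh^2d+n-j\ge1 .
\]
Hence $v=1/(4ns)$ satisfies $-\Delta v\ge2nv^2$, so $(1+d)^{-2}$ is admissible for
all $N,m,p$. For $j=n$, the non-radial weight of \cite{BDGG} is $1/\cosh d$, so its
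exponential decay can be replaced by quadratic decay. For $j=0$ and $mp<N$, Theorem
\ref{char} and the Euclidean Hardy-Rellich inequality allow us to add the
singularity $r^{-mp}\mathbf 1_{\{r<1\}}$.
\end{rem}

\begin{rem}
The substitution $u=w/\sinh^{n/2}r$ and the one-dimensional Hardy inequality give
$c^\infty_{1,2}((1+r)^{-2})=1/4$. So the sharp constant of $r^{-2}$ at infinity is
$\kappa_{m,p}/4$ in every case. For $m=p=2$ this is the value $(N-1)^2/8$ found in
\cite{BGG}.
\end{rem}

The next corollary extends to arbitrary nonnegative potentials the criterion given by
comparison with $1/(4r^2)$, for which see \cite{AK}.

\begin{cor}\label{kneser}
Let $W$ be a weight tending to zero at infinity. The operator $-\Delta-W$ has finitely
many eigenvalues below $n^2/4$ if $\tau_\infty(W)>1$, and infinitely many if
$\tau_\infty(W)<1$.
\end{cor}

Since \eqref{semi} passes to quotients, we can also decide which symmetries a
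remainder term may have.

\begin{cor}\label{groups}
Let $M=\Gamma\backslash\hn$ be a complete hyperbolic manifold. A nonzero
$\Gamma$-invariant admissible measure on $\hn$ exists if and only if
$\Delta v+v^2\le0$ has a positive smooth solution on $M$. If $M$ is a normal covering
of a closed manifold, this happens if and only if the deck group has at least quintic
growth. In particular, for $\mathbb Z^d$-coverings it happens exactly when $d\ge5$.
\end{cor}

\section{Related Hardy-Maz'ya inequalities on the half-space}\label{half}

Remainder terms for sharp Hardy inequalities on $\mathbb R^N_+$ have been constructed
by special choices of vector fields, see \cite{Tid} and \cite[Section 3]{BDGG}.
Theorem \ref{char} describes all the weighted ones. In this section $\nabla$ is the
Euclidean gradient. The classical Hardy inequality corresponds to $\beta=p-1$ below,
and the inequality of \cite{BDGG} to $\beta=N-1$.

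\begin{thm}\label{halfthm}
Let $1<p<\infty$ and $\beta\in\mathbb R\setminus\{0\}$, and let $\nu\ge0$ be a Radon
measure on $\mathbb R^N_+$. There is $c>0$ such that
\[
\int_{\mathbb R^N_+}\frac{|\nabla U|^p}{y^{\beta+1-p}}\dd x\dd y
-\Big|\frac\beta p\Big|^p\int_{\mathbb R^N_+}\frac{|U|^p}{y^{\beta+1}}\dd x\dd y
\ge c\int_{\mathbb R^N_+}|U|^p\dd\nu
\]
for all $U\in C_c^\infty(\mathbb R^N_+)$ if and only if $\mu:=y^{\beta-n}\nu$,
regarded as a measure on $\hn$, satisfies $T_{1,p}(\mu)+[\mu_*]<\infty$.
\end{thm}

\begin{proof}
Write $U=y^{\beta/p}z$ and $u=y^{n/p}z$. As in \eqref{D1}, the left hand side equals
\[
\Big|\frac\beta p\Big|^p\int Q\Big(ze_0-\frac p\beta Xz,\;ze_0\Big)\dd\lambda .
\]
The quantity $Q(a+\xi,a)$ is comparable with $|\xi|^2(|a|+|\xi|)^{p-2}$, see
\cite{PTT}. Hence the left hand side is comparable with $D_1(u)$, with constants
depending on $N,p,\beta$. Since $|U|^p\dd\nu=|u|^p\dd\mu$, Theorem \ref{char}
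applies.
\end{proof}

\section{Proof of Proposition \ref{KVprop} and two lemmas}\label{semisec}

If $M_sf(q)$ is the mean of $f$ over the sphere of radius $s$ about $q$, then
\begin{equation}\label{green}
\G f(q)=\int_0^\infty\gamma(s)M_sf(q)\dd s,\qquad
\gamma(s)=n\sinh^ns\int_s^\infty\frac{{\rm d}s'}{\sinh^ns'}\in[\tanh s,1].
\end{equation}
We also use the standard fact that a bounded function with bounded Laplacian belongs
to $C^{1,\alpha}$ uniformly on unit balls. In particular
\begin{equation}\label{grad}
\|\nabla v\|_\infty\le C\big(\|v\|_\infty+\|\Delta v\|_\infty\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{KVprop}]
We may assume $W\not\equiv0$. If $[W]<\infty$ and $\tau=1/(4[W])$, then
$v=2\tau\G W$ satisfies \eqref{integral}. This proves the lower bound.

For the upper bound it suffices, by scaling, to consider a solution $v$ with $\tau=1$
and to show that $[W]\le1$. The function $h:=\G W\le v$ is positive and continuous.
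For $0<\eta<1$ put
\[
\Phi:=\Big(\frac{1-\eta}v+\frac\eta h\Big)^{-1},\qquad\text{so that}\qquad
h\le\Phi\le h/\eta .
\]
As a function of $(v,h)$, $\Phi$ is concave, with partial derivatives
$\Phi_v=(1-\eta)\Phi^2/v^2$ and $\Phi_h=\eta\Phi^2/h^2$. By Jensen's inequality
$\Phi_v+\Phi_h\ge1$. Therefore
\begin{equation}\label{Phi}
-\Delta\Phi\ge n\Phi_v(v^2+W)+n\Phi_hW\ge n\big((1-\eta)\Phi^2+W\big).
\end{equation}
To justify the inequality between the outer terms, first convolve $v,h,W$ with a
smooth radial approximate identity. This commutes with $\Delta$ and, by Jensen's
inequality, preserves $-\Delta v\ge n(v^2+W)$. Then pass to the limit, using
$\Phi\le h/\eta$.

From \eqref{Phi} we get $h/\eta\ge\Phi\ge(1-\eta)\G(h^2)+h$, that is,
$\G(h^2)\le h/\eta$. Letting $\eta\to1$ gives $[W]\le1$.
\end{proof}

\begin{lem}\label{smallsol}
Let $W\le\omega\le1$, and assume that \eqref{semi} is solvable with $\tau=1$. Then for
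$0<\eta<1$ it has, with $\tau=1-\eta$, a solution $v\le5\sqrt\omega/\eta$.
\end{lem}

\begin{proof}
Assume $W\not\equiv0$. By \eqref{Phi}, $(1-\eta)\Phi$ is a supersolution for
$\tau=1-\eta$, and it lies below $h/\eta$. So it is enough to prove
$h\le5\sqrt\omega$. Fix $q$ and let $a=h(q)$. We may assume $a\ge4\omega$. From
$-\Delta h\le n\omega$ and $n\int_0^s\sinh^n\le\sinh^ns$ we obtain
$M_sh(q)\ge a-\omega s$. Hence $M_s(h^2)(q)\ge a^2/4$ and $\gamma(s)\ge\tanh1>3/4$ for
$a/(4\omega)\le s\le a/(2\omega)$. Now \eqref{green} and $[W]\le1$ give
\[
a\ge\G(h^2)(q)\ge\frac{3a^3}{64\,\omega},
\]
so $a^2<25\omega$.
\end{proof}

\begin{lem}\label{subsol}
Let $W$ be a weight with $\tau(W)<1$, and let $\delta>0$. There is a bounded, compactly
supported $f$ such that $v=\G f$ satisfies
\[
0\le f\le v^2+W,\qquad\max v=\delta .
\]
\end{lem}

\begin{proof}
Let $f_0=v_0=0$, $f_k=\mathbf 1_{\{r<k\}}(v_{k-1}^2+W)$ and $v_k=\G f_k$. Both
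sequences increase, and each $v_k$ is continuous and tends to zero at infinity. If
$v_k\le\delta$ for all $k$, the limit solves \eqref{semi} with $\tau=1$, which is
excluded. Take the first $k$ with $\max v_k>\delta$. By continuity, some convex
combination $f$ of $f_{k-1}$ and $f_k$ has $\max\G f=\delta$. Since
$v=\G f\ge v_{k-1}$, we have $f\le f_k\le v^2+W$.
\end{proof}

Both of the following sections rest on two identities. Let $-\Delta v=nf$ with $v,f$
bounded, and let $\varphi$ be Lipschitz with compact support. Testing the equation
with $\varphi$ and with $v\varphi$ gives
\begin{align}
\int f\varphi\dd\lambda&=\int\Big(ve_0+\frac1nXv\Big)\cdot X\varphi\dd\lambda,
\label{id1}\\
\int fv\varphi\dd\lambda&=\frac1n\int|Xv|^2\varphi\dd\lambda
+\int v\Big(\frac v2e_0+\frac1nXv\Big)\cdot X\varphi\dd\lambda.\label{id2}
\end{align}

\section{Proof of Theorem \ref{small}(i)}\label{lower}

We need three elementary bounds for $Q$. If $|a|=1$, Young's inequality gives
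\[
\zeta\cdot(b-a)-Q(b,a)\le(p-1)|a+\zeta/p|^{p'}-(p-1)-\zeta\cdot a .
\]
Expand the right hand side at $\zeta=0$ and use homogeneity. For all $a,b$, all vectors
$|\zeta|\le L$ and all scalars $|s|\le L$, we obtain
\begin{align}
|a|^{p-1}\zeta\cdot(b-a)&\le Q(b,a)+C_L|\zeta|^2|a|^p,\label{Q1}\\
s|a|^{p-2}a\cdot(b-a)&\le Q(b,a)+\Big(\frac{s^2}{2p(p-1)}+C_L|s|^3\Big)|a|^p.
\label{Q2}
\end{align}
Also, by homogeneity and compactness, for each $\eta>0$
\begin{equation}\label{Q3}
\big||b|^p-|a|^p\big|\le\eta\min\{|a|,|b|\}^p+C_\eta Q(b,a).
\end{equation}

\begin{lem}\label{dual}
Let $m\in\{1,2\}$, let $u,\rho$ be as in Lemma \ref{gs}, and put $D=D_m(u)$. For every
bounded $Y:\hn\to\mathbb R^N$,
\begin{equation}\label{dual1}
\Big|\int Y\cdot X\rho\dd\lambda\Big|
\le C\Big(D\int|Y|^2\rho\dd\lambda\Big)^{1/2}+C\|Y\|_\infty D .
\end{equation}
For every $v\in C^1$ with $0\le v\le\delta\le1$,
\begin{equation}\label{dual2}
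\int vX_0\rho\dd\lambda\le(K_m^{-1}+C\delta)D+(1+C\delta)\int v^2\rho\dd\lambda
+C\Big|\int Xv\cdot X\rho\dd\lambda\Big| .
\end{equation}
\end{lem}

\begin{proof}
Let $m=1$, $a=ze_0$ and $b=a-\frac pnXz$. For $0<s\le1/\|Y\|_\infty$, use \eqref{Q1}
with $\zeta=\pm ns\,({\rm sgn}\,z)Y$. By \eqref{D1},
\[
\Big|\int Y\cdot X\rho\dd\lambda\Big|\le\frac Ds+Cs\int|Y|^2\rho\dd\lambda ,
\]
and optimizing in $s$ gives \eqref{dual1}. Next use \eqref{Q2} with $s=-nK_1v$. Since
$K_1=2p(p-1)/n^2$, it yields
\[
K_1\int vX_0\rho\dd\lambda\le D+(K_1+C\delta)\int v^2\rho\dd\lambda,
\]
which implies \eqref{dual2}.

Let $m=2$. Then \eqref{dual1} follows from \eqref{D2} and the Cauchy-Schwarz
inequality. Write $K_2=K'+K''$, where $K'=2a_p^2/p'$ and $K''=4p/n^2$. Apply
\eqref{Q2} with $a=z$, $b=\tilde z$, $s=2(p-1)a_pv$, and apply \eqref{cross} with
$\varphi=v$. This gives
\[
K'\int vX_0\rho\dd\lambda\le\int Q(\tilde z,z)\dd\lambda
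+(K'+C\delta)\int v^2\rho\dd\lambda+C\delta D
+C\Big|\int Xv\cdot X\rho\dd\lambda\Big| .
\]
Add the integral of the pointwise inequality
\[
K''vX_0\rho\le\frac p{n^2}\frac{|X\rho|^2}\rho+K''v^2\rho .
\]
By \eqref{D2}, the result implies \eqref{dual2}.
\end{proof}

\begin{lem}\label{m12}
Let $-\Delta v=n(v^2+W)$, where $0\le v\le\delta\le1$ and $0\le W\le\delta$. Then for
$m\in\{1,2\}$ and $u\in C_c^\infty(\hn)$,
\[
K_m\int W|u|^p\dd V\le(1+C\sqrt\delta\,)D_m(u).
\]
\end{lem}

\begin{proof}
Put $D=D_m(u)$ and
\[
I=\int v^2\rho\dd\lambda,\qquad J=\int|Xv|^2\rho\dd\lambda,\qquad
F=I+\int W\rho\dd\lambda .
\]
By \eqref{grad}, $|Xv|\le C\delta$. Take $\varphi=\rho$ in \eqref{id1} and
\eqref{id2}, and use \eqref{dual1}. We get
\[
F\le C\sqrt{D(I+J)}+CD,\qquad J\le n\delta F+C\delta\big(\sqrt{D(I+J)}+D\big).
\]
Since $I\le F$, these imply first $I+J\le CD$ and then $J\le C\delta D$. By
\eqref{dual1} again, $|\int Xv\cdot X\rho\dd\lambda|\le C\sqrt\delta\,D$. Returning to
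\eqref{id1} and using \eqref{dual2}, we find $F\le(K_m^{-1}+C\sqrt\delta)D+I$. This
is the claim.
\end{proof}

To reach all orders, let $k=\lfloor m/2\rfloor$ and $u_j=(-\Delta/A)^ju$ for
$0\le j\le k$. Telescoping gives
\begin{equation}\label{tele}
D_m(u)=\sum_{j<k}D_2(u_j)+(m-2k)D_1(u_k),\qquad K_m=kK_2+(m-2k)K_1 .
\end{equation}
Define the continuous, compactly supported function
\[
\mathcal R:=\sum_{j<k}Q(u_{j+1},u_j)+(m-2k)\,Q\Big(-\frac pnXu_k,\;u_ke_0\Big)\ge0 .
\]
By Lemma \ref{gs} and repeated use of \eqref{Q3}, for $0\le j\le k$ and $\eta>0$,
\begin{equation}\label{R}
\int\mathcal R\dd V\le D_m(u),\qquad
|u|^p\le(1+\eta)|u_j|^p+C_\eta\mathcal R,\qquad
|\nabla^mu|^p\le C(|u|^p+\mathcal R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{small}(i)]
Fix $\eta\in(0,1)$, and let $\omega$ be so small that
$\delta:=5\sqrt\omega/\eta\le1$. Since $\tau(W)\ge1$, Lemma \ref{smallsol} applies to
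$(1-\eta)W$. Hence $(1-\eta)^2W$ satisfies the hypotheses of Lemma \ref{m12}. Apply
that lemma to each term of \eqref{tele}, and use \eqref{R} to pass from $u_j$ to $u$.
We obtain
\[
(1-\eta)^2K_m\int W|u|^p\dd V
\le\big((1+\eta)(1+C\sqrt\delta\,)+C_\eta\omega\big)D_m(u).
\]
It remains to choose first $\eta$ and then $\omega$ small enough.
\end{proof}

\section{Proof of Theorem \ref{small}(ii) and Theorem \ref{infty}}\label{upper}

The upper bounds come from the following construction.

\begin{prop}\label{test}
Let $W_j$ be weights with $\|W_j\|_\infty\to0$ and $\tau(W_j)<1$. For large $j$ there
are smooth positive functions $u_j\in W^{m,p}(\hn)$ such that
\[
\liminf_{j\to\infty}\int W_ju_j^p\dd V\ge1,\qquad
\limsup_{j\to\infty}E_{m,p}(u_j)\le\kappa_{m,p},\qquad \|u_j\|_\infty\to0 .
\]
Moreover, the covariant derivatives of $u_j$ of order at most $m$ are bounded
pointwise by $Cu_j$.
\end{prop}

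\begin{proof}
We drop the index $j$. The symbol $o(\cdot)$ refers to $j\to\infty$, and $j$ is always
taken large. Let $\delta:=\|W\|_\infty^{1/3}>0$, and take $f$ and $v$ from Lemma
\ref{subsol}. The statement is invariant under isometries, so we may assume that $v$
attains its maximum at $(x,t)=(0,0)$.

Since $0\le f\le2\delta^2$, \eqref{grad} gives $|Xv|\le C\delta$. The functions
$v/\delta$ are precompact in $C^1_{\rm loc}$, and each limit is harmonic with an
interior maximum equal to $1$. Hence
\begin{equation}\label{conv}
v/\delta\to1\quad\text{in }C^1_{\rm loc}.
\end{equation}
Since $f$ has compact support, we also have $v+|Xv|\le C_je^{-n|t|}$.

For a word $\alpha=(i_1,\dots,i_l)$ in the letters $0,\dots,n$, write
$X^\alpha=X_{i_1}\cdots X_{i_l}$. All words below have length between $1$ and $m$.
The letters $1,\dots,n$ are called horizontal. Put
\[
\Psi:=(1+|x|^2+e^{-2t})^{-n},\qquad\vartheta:=\min\{1,e^{-t}\},\qquad
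c_0:=\int_{\mathbb R^n}(1+|x|^2)^{-2n}\dd x .
\]
Direct computation gives
\begin{equation}\label{Psi}
|X^\alpha\Psi|\le C\vartheta\Psi,\qquad
\int_{\mathbb R^n}\Psi^2\dd x=c_0(1+e^{-2t})^{-3n/2}.
\end{equation}
In particular $(1+t_+)^2e^{t_+/2}\vartheta\Psi^2\in L^1(\lambda)$ and
$\int X_0(\Psi^2)\dd\lambda=c_0$.

Let $\bar v$ be the convolution of $v$ with a fixed smooth radial probability density
supported in the unit ball. Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on
$(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Define
\[
\ell(x,t):=\int_{-\infty}^t\chi(s)\bar v(x,s)\dd s,\qquad g:=e^\ell,\qquad
{\rm d}\sigma:=\Psi^2g^2\dd\lambda .
\]
Then $1\le g\le e^{\delta t_+}$, $g\le C_j$ and $\int\vartheta\dd\sigma\le C$. Writing
$\|\cdot\|$ for the norm of $L^2(\sigma)$, we introduce the finite quantities
\[
I:=\|v\|^2,\qquad J:=\|Xv\|^2+\delta^2,\qquad S:=I+c_0\delta .
\]

\medskip
\noindent\emph{Step 1: derivatives of $\ell$.} We claim that
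\begin{equation}\label{ell}
|X^\alpha\ell|\le C\delta\ \text{ for all }\alpha,\qquad
\|X_0\ell-v\|^2+\sum_{\alpha\ne(0)}\|X^\alpha\ell\|^2\le CJ .
\end{equation}
The frame $X$ is invariant under a transitive group of isometries. Hence the
Poincar\'e inequality on balls gives, uniformly in $q$,
\begin{equation}\label{moll}
|X^\alpha\bar v(q)|^2+\int_{B(q,1)}|\bar v-v|^2\dd V\le C\int_{B(q,2)}|Xv|^2\dd V .
\end{equation}
We have $X_0X_i=X_i(X_0-1)$ for $i\ge1$. So, for $\alpha\ne(0)$, the function
$X^\alpha\ell$ is a linear combination of terms $HX_0^i\ell$, where $H$ is a product of
$l$ horizontal fields and either $l\ge1$ or $i\ge2$. If $i\ge1$, then
\begin{equation}\label{case1}
|HX_0^i\ell|=|HX_0^{i-1}(\chi\bar v)|
\le C\sum_{\alpha'}|X^{\alpha'}\bar v|+C\delta\mathbf 1_{\{0\le t\le1\}} .
\end{equation}
If $i=0$, then $l\ge1$, $H\ell$ vanishes for $t\le0$, and for $t>0$
\begin{equation}\label{case2}
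H\ell(x,t)=\int_0^te^{-l(t-s)}\chi(s)\,(H\bar v)(x,s)\dd s .
\end{equation}
These formulas and $0\le X_0\ell\le\delta$ prove the pointwise bound in \eqref{ell}.

It follows that the density $e^{-nt}\Psi^2g^2$ of $\sigma$ with respect to $V$ has
bounded logarithmic gradient. Integrating \eqref{moll} against $\sigma$ and using
Fubini's theorem, we get
\[
\|X^\alpha\bar v\|^2+\|\bar v-v\|^2\le CJ .
\]
Since $\sigma(\{t\le1\})\le C$, this controls $X_0\ell-v=\chi\bar v-v$ and the terms
\eqref{case1}. For the terms \eqref{case2}, note that
$(\Psi g)(x,t)\le2^ne^{\delta(t-s)}(\Psi g)(x,s)$ when $0\le s\le t$. Young's
convolution inequality in $t$ then gives $\|H\ell\|\le C\|H\bar v\|$. This proves
\eqref{ell}.

\medskip
\noindent\emph{Step 2: the gradient of $v$ is negligible.} The function
$(v+|Xv|)\Psi^2$ is $\lambda$-integrable. By a cutoff argument, \eqref{id1} and
\eqref{id2} therefore hold whenever $|\varphi|+|X\varphi|\le C_j\Psi^2$. We take
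$\varphi=\Psi^2g^2$, for which $X\varphi=g^2X(\Psi^2)+2\varphi X\ell$. By
\eqref{conv}, \eqref{Psi} and dominated convergence,
\[
\int g^2\Big(ve_0+\frac1nXv\Big)\cdot X(\Psi^2)\dd\lambda=c_0\delta+o(\delta).
\]
Hence \eqref{id1} and \eqref{ell} give
\[
\int f\dd\sigma=c_0\delta+2I+o(\delta)+O\big(\sqrt{IJ}+J\big),
\]
while \eqref{id2} and \eqref{ell} give
\[
J\le n\delta\int f\dd\sigma+C\delta^2+C\delta(I+J)\le C\delta(S+J).
\]
We conclude that
\begin{equation}\label{JS}
J\le C\delta S,\qquad\int f\dd\sigma=I+S+o(S).
\end{equation}
Let $U:=(f-v^2)_+$. Then $U\le W$, $U\le f$, and
\begin{equation}\label{U1}
S-o(S)\le\int U\Psi^2g^2\dd\lambda\le CS .
\end{equation}

\medskip
\noindent\emph{Step 3: the integral in \eqref{U1} comes from the region where $g$ is
large.} Let $L=\delta^{-3/2}$ and $\psi(t)=\min\{1,t_+/L\}$. Apply \eqref{id1} to
$\varphi=\Psi^2g^{-2}\psi$, for which
\[
X\varphi=g^{-2}\psi\,X(\Psi^2)-2\varphi X\ell+\Psi^2g^{-2}\psi'e_0 .
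\]
The first term contributes at most $C\delta/L$. Since $vX_0\ell\ge0$ and $g\ge1$, the
second contributes at most $C\|Xv\|\,\|X\ell\|=o(S)$. In the third we write
$v=X_0\ell+(v-X_0\ell)$ and use the Cauchy-Schwarz inequality. Its contribution is at
most
\[
\frac1L\int_{\{t>0\}}\Psi^2e^{-2\ell}X_0\ell\dd\lambda+C\sqrt{J/L}
\le\frac{c_0}{2L}+C\sqrt{J/L}=o(S).
\]
Here we used $\Psi^2\le(1+|x|^2)^{-2n}$ and
$\int_0^\infty e^{-2\ell}\partial_t\ell\dd t\le1/2$. Thus
$\int f\varphi\dd\lambda=o(S)$, and
\[
\int U\Psi^2g^{-2}\dd\lambda
\le\int f\varphi\dd\lambda+\int_{\{t<L\}}W\Psi^2\dd\lambda
\le o(S)+C\delta^3L=o(S).
\]
Since $g=(g^2)^{3/4}(g^{-2})^{1/4}$, H\"older's inequality and \eqref{U1} yield
\begin{equation}\label{U2}
\int U\Psi^2g\dd\lambda=o(S).
\end{equation}

\medskip
\noindent\emph{Step 4: the test function.} Set
\[
w:=\Psi\,(g-1+\delta^{2/3})>0 .
\]
We have $w^2\ge\Psi^2(g^2-2g)$. Therefore \eqref{U1} and \eqref{U2} give
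\begin{equation}\label{w1}
\int Ww^2\dd\lambda\ge\int Uw^2\dd\lambda\ge S-o(S).
\end{equation}
From $g-1\le\delta t_+e^{\delta t_+}$ we get
\begin{equation}\label{w2}
\int\vartheta w^2\dd\lambda+\sup\,(e^{-nt}w^2)\le C\delta^{4/3}=o(S).
\end{equation}
By \eqref{ell},
$X^\alpha g=g\big(X^\alpha\ell+O(\delta\sum_{\alpha'}|X^{\alpha'}\ell|)\big)$. In
particular $\Psi|X^\alpha g|\le C\delta\Psi g\le C\delta^{1/3}w$. By Leibniz' rule and
\eqref{Psi}, $X^\alpha w=\Psi X^\alpha g+O(\vartheta w)$. Combining these facts with
\eqref{ell}, \eqref{JS} and \eqref{w2}, we obtain
\begin{equation}\label{w3}
\begin{gathered}
|X^\alpha w|\le C(\delta^{1/3}+\vartheta)w\quad\text{for all }\alpha,\\
\int|X_0w|^2\dd\lambda\le S+o(S),\qquad
\int|X^\alpha w|^2\dd\lambda=o(S)\quad\text{for }\alpha\ne(0).
\end{gathered}
\end{equation}

To make $w$ square integrable, we multiply it by $e^{-\varepsilon t}$ with
$0<\varepsilon\le\delta$. We have
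$X^\alpha(e^{-\varepsilon t}w)=e^{-\varepsilon t}(X^\alpha w+O(\varepsilon w))$, and
$\varepsilon^2\int e^{-2\varepsilon t}w^2\dd\lambda\le C_j\varepsilon$ because $g$ is
bounded. By dominated convergence, \eqref{w1}--\eqref{w3} persist if
$\varepsilon=\varepsilon_j$ is small enough. We keep the name $w$ for the new function,
which lies in $L^2(\lambda)$, and define
\[
z:=(w^2/S)^{1/p},\qquad u:=e^{-nt/p}z .
\]
Then $u\in L^p(\hn)$ and $|X^\alpha u|\le Cu$. The connection coefficients of the
frame are constant, so the covariant derivatives obey the same bound. In view of
\eqref{w1} and \eqref{w2}, only the estimate of $E_{m,p}(u)$ remains.

\medskip
\noindent\emph{Step 5: the deficit.} Let ${\rm d}\nu=z^p\dd\lambda$,
$\xi_\alpha=X^\alpha z/z$ and $Z=\sum_\alpha|X^\alpha w|/w$. By \eqref{w2} and
\eqref{w3}, $Z$ is uniformly bounded, $\int Z^2\dd\nu\le C$, and
\[
\int Z^3\dd\nu\le C\delta^{1/3}+C\int\vartheta\dd\nu\to0 .
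\]
The chain rule gives $\xi_\alpha=\frac2pX^\alpha w/w+O(Z^2)$. Hence
\begin{equation}\label{xi}
\limsup\int\xi_{(0)}^2\dd\nu\le\frac4{p^2},\qquad
\int\xi_\alpha^2\dd\nu\to0\quad\text{for }\alpha\ne(0).
\end{equation}
By iteration of \eqref{conj},
\[
\Lambda_{m,p}^{-1/p}|\nabla^mu|
=u\,\Big|\Big(1+\sum_\alpha b_\alpha\xi_\alpha,\ \sum_\alpha b'_\alpha\xi_\alpha\Big)\Big|
\]
with constants $b_\alpha\in\mathbb R$ and $b'_\alpha\in\mathbb R^n$. Here
$b'_\alpha=0$ unless $m$ is odd and $\alpha$ contains a horizontal letter. The
coefficients of the words without horizontal letters are given by
\[
1+b_{(0)}s+b_{(0,0)}s^2+\dots
=\Big(1-\frac pns\Big)^{\lceil m/2\rceil}\Big(1+\frac{p'}ns\Big)^{\lfloor m/2\rfloor},
\]
where $b_{(0,0)}=0$ if $m=1$. In particular
\begin{equation}\label{b}
b_{(0)}^2-2b_{(0,0)}
=\frac1{n^2}\Big(\Big\lceil\frac m2\Big\rceil p^2
+\Big\lfloor\frac m2\Big\rfloor p'^{\,2}\Big)=\frac{p'}2K_m .
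\end{equation}
The $\xi_\alpha$ are uniformly bounded, so Taylor's formula at $\xi=0$ holds with an
error $O(Z^3)$. With \eqref{xi} it gives
\[
D_m(u)=p\sum_\alpha b_\alpha\int\xi_\alpha\dd\nu
+\frac{p(p-1)}2\,b_{(0)}^2\int\xi_{(0)}^2\dd\nu+o(1).
\]
Since $z^p\in L^1(\lambda)$, we may integrate by parts to get
\[
\int\xi_{(i)}\dd\nu=0,\qquad
\int\xi_{(i,\alpha)}\dd\nu=-(p-1)\int\xi_{(i)}\xi_\alpha\dd\nu .
\]
By \eqref{xi}, only the word $(0,0)$ contributes to the linear term in the limit.
Therefore, by \eqref{xi} and \eqref{b},
\[
D_m(u)=\frac{p(p-1)}2\big(b_{(0)}^2-2b_{(0,0)}\big)\int\xi_{(0)}^2\dd\nu+o(1)
\le K_m+o(1).
\]
Multiplying by $\Lambda_{m,p}$ completes the proof.
\end{proof}

\begin{rem}\label{cut}
Multiplying $u_j$ by standard cutoffs of large balls, we see that \eqref{problem}
extends to $u_j$. We may also multiply $u_j$ by a fixed smooth function which vanishes
on $\{r\le R+1\}$ and equals $1$ on $\{r\ge R+2\}$. This changes $E_{m,p}(u_j)$ and
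$\int W_ju_j^p\dd V$ by at most $C_R\|u_j\|_\infty^p=o(1)$. So, for any fixed $R$, the
first two conclusions of Proposition \ref{test} can be achieved with
$u_j\in C_c^\infty(\{r>R\})$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{small}(ii)]
If the assertion fails for some $\varepsilon$, there are weights with
$\|W_j\|_\infty\to0$, $\tau(W_j)<1$ and $c_{m,p}(W_j)>(1+\varepsilon)\kappa_{m,p}$.
This contradicts Proposition \ref{test} and Remark \ref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infty}]
Let $W_R=W\mathbf 1_{\{r>R\}}$, so that $\|W_R\|_\infty\to0$. If
$0<s<\tau_\infty(W)$, then $\tau(sW_R)\ge1$ for large $R$. Theorem \ref{small}(i)
gives
\begin{equation}\label{tail}
c^\infty_{m,p}(W)\ge\lim_{R\to\infty}c_{m,p}(W_R)\ge s\,\kappa_{m,p}.
\end{equation}
If $s>\tau_\infty(W)$, then $\tau(sW_R)<1$ for all $R$. Apply Proposition \ref{test}
and Remark \ref{cut} to $sW_R$ along a sequence $R\to\infty$. Since $W\ge W_R$, the
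best constant for $W$ outside any fixed ball is at most $s\,\kappa_{m,p}$. The two
bounds prove the theorem.
\end{proof}

\section{Proof of Theorem \ref{char}}\label{charsec}

By Proposition \ref{KVprop} it suffices to prove \eqref{twosided}. We write
$T=T_{m,p}$ and $c=c_{m,p}$. Testing the trace inequality with a bump function, and
using $E_{m,p}(u)\le C\|u\|_{W^{m,p}}^p$, we get
\begin{equation}\label{easy}
\|\mu_*\|_\infty\le CT(\mu),\qquad T(\mu)\le C/c(\mu).
\end{equation}

\medskip
\noindent\textbf{Necessity.} By \eqref{easy}, homogeneity and Proposition
\ref{KVprop}, it is enough to show that $\tau(\mu_*)\ge1$ whenever $c(\mu)$ is large
enough. Suppose instead that $c(\mu_j)\to\infty$ and $\tau((\mu_j)_*)<1$. By
\eqref{easy}, Proposition \ref{test} applies to $W_j=(\mu_j)_*$. The resulting
functions satisfy $|\nabla\log u_j|\le C$. Hence
\[
1-o(1)\le\int\Big(\int_{B(q,1)}u_j^p\dd V\Big)\dd\mu_j(q)
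\le C\int u_j^p\dd\mu_j\le C\,\frac{E_{m,p}(u_j)}{c(\mu_j)}\to0,
\]
a contradiction.

\medskip
\noindent\textbf{Sufficiency.} By homogeneity, it is enough to prove
$c(\mu)\ge1/C$ when $T(\mu)+[\mu_*]$ is below a small constant depending on $N,m,p$.
In that case \eqref{easy}, Proposition \ref{KVprop} and Theorem \ref{small}(i) give
\begin{equation}\label{large}
\int\mu_*|u|^p\dd V\le CD_m(u),\qquad u\in C_c^\infty(\hn).
\end{equation}

It remains to recover $\mu$ from $\mu_*$. For $0<s<1/(N+1)$ let $\phi(s)$ equal
$s^{m-N}$, $\log(e/s)$ or $1$, according as $m<N$, $m=N$ or $m>N$. Let $\phi(s)=0$
for larger $s$. Denote by $\mathcal I$ the integral operator on $\hn$ with kernel
$\phi({\rm dist}(q,q'))$. We use three standard facts.

First, $\mathcal I$ is bounded on $L^p(\hn)$. Since $\phi(s)\le Cs^{1-N}$, the kernel
of $\mathcal I^{N+1}$ is bounded, and it vanishes at distances $\ge1$.

Second, for continuous compactly supported $h\ge0$,
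\begin{equation}\label{trace}
\int(\mathcal Ih)^p\dd\mu\le CT(\mu)\int h^p\dd V .
\end{equation}
Indeed, by a partition of unity and approximation from above, we may assume that $h$
is smooth and supported in a unit ball. In normal coordinates,
$\mathcal Ih\le C\,G_m*h$, where $G_m$ is the Euclidean Bessel kernel. By Calder\'on's
theorem \cite[Chapter 1]{AH}, $\|G_m*h\|_{W^{m,p}(\mathbb R^N)}\le C\|h\|_p$. Now apply
the trace inequality to $G_m*h$ times a cutoff equal to $1$ on the concentric ball of
radius $2$.

Third, for $u\in C_c^\infty(\hn)$,
\begin{equation}\label{param}
|u|\le C\,\mathcal I\big(|u|+|\nabla^mu|\big).
\end{equation}
To see this, represent $u$ by means of a local radial fundamental solution $P$ of
$\Delta^{\lceil m/2\rceil}$, cut off inside the ball of radius $1/(N+1)$. The cutoff
produces a bounded kernel acting on $u$. For even $m$ we have $|P|\le C\phi$. For odd
$m$ we integrate by parts once and use $|\nabla P|\le C\phi$.

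By \eqref{param} and \eqref{R},
$|u|\le C\mathcal I|u|+C\mathcal I(\mathcal R^{1/p})$. Iterating this inequality gives
\[
|u(q)|\le C\int_{B(q,1)}|u|\dd V+C\sum_{i=1}^{N+1}\mathcal I^i(\mathcal R^{1/p})(q).
\]
Raise to the power $p$ and integrate against $\mu$. By H\"older's inequality, Fubini's
theorem and \eqref{trace},
\[
\int|u|^p\dd\mu\le C\int\mu_*|u|^p\dd V+CT(\mu)\int\mathcal R\dd V .
\]
By \eqref{large} and \eqref{R}, the right hand side is at most $CD_m(u)$. \qed

\section{Proof of Corollaries \ref{kneser} and \ref{groups}}\label{corsec}

\begin{proof}[Proof of Corollary \ref{kneser}]
Write $E=E_{1,2}$. Since $W$ vanishes at infinity, the essential spectrum of
$-\Delta-W$ is $[n^2/4,\infty)$. If $\tau_\infty(W)<1$, Theorem \ref{infty} provides
infinitely many disjointly supported functions with $E(u)<\int Wu^2\dd V$. The min-max
principle gives infinitely many eigenvalues.

If $\tau_\infty(W)>1$, then by \eqref{tail} there are $R$ and $\theta<1$ such that
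\[
\int_{\{r>R\}}Wu^2\dd V\le\theta E(u)\qquad\text{for all }u\in H^1(\hn).
\]
By \eqref{D1}, $E(u)=\int|Xu+\frac n2ue_0|^2\dd V$. Together with Remark
\ref{examples}, this gives $\|u\|^2_{H^1(\{r<R\})}\le C_RE(u)$. By Rellich's theorem,
$\int_{\{r<R\}}Wu^2\dd V\le(1-\theta)E(u)$ on a subspace of finite codimension. On that
subspace $E(u)\ge\int Wu^2\dd V$, so there are finitely many eigenvalues below $n^2/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
Let $\mu\ne0$ be $\Gamma$-invariant and admissible. By Theorem \ref{char}, equation
\eqref{semi} with $W=\mu_*$ is solvable for some $\tau>0$. Its minimal solution $v$ is
positive and $\Gamma$-invariant. A radial mollification of $nv$ descends to a smooth
positive solution of $\Delta v+v^2\le0$ on $M$.

Conversely, lift such a solution $v$ to $\hn$ and put $\tilde v=v/(2n(1+v))$. By
concavity, $-\Delta\tilde v\ge2n\tilde v^2$. So $W=\tilde v^2$ is a bounded invariant
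weight with $\tau(W)\ge1$, and it is admissible by Theorem \ref{small}.

Now let $M$ be a normal covering of a closed manifold. By Gromov's theorem and the
integrality of the growth degree of nilpotent groups, the growth function of the deck
group is either $O(R^4)$ or bounded below by a positive multiple of $R^5$; see
\cite[Chapter VI]{VSC}. The volume of balls in $M$ has the same growth.

In the first case there is no positive solution. For compact $M$ this follows by
integration. For noncompact $M$ it follows from the theorem of Grigor'yan and Sun
\cite{GS}: if the balls about some point of a complete manifold have volume
$O(R^4\log R)$, then every nonnegative solution of $\Delta v+v^2\le0$ vanishes.

In the second case, Varopoulos' theorem \cite[Chapters VI and X]{VSC} shows that the
heat kernel of $M$ is uniformly $O(s^{-5/2})$ for times $s\ge1$. Consequently
$\|e^{s\Delta}\|_{L^1\to L^2}=O(s^{-5/4})$. Integrating in $s$, we find that
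$\G_M:=n(-\Delta_M)^{-1}$ is bounded from $L^1\cap L^\infty$ to $L^2\cap L^\infty$.
Take $0\le W\in C_c^\infty(M)$ with $W\not\equiv0$. For small $\tau>0$, the map
$v\mapsto\G_M(v^2+\tau W)$ is a contraction of a small ball of $L^2\cap L^\infty$. Its
fixed point $v$ is smooth and positive, and $nv$ is the required solution.
\end{proof}

\end{document}
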